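\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{coro}[teor]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teor]{Definition}
\newtheorem{hipos}[teor]{Hypotheses}
\newtheorem{nota}[teor]{Remark}
\newtheorem{notas}[teor]{Remarks}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\mY}{\mathcal{Y}}
\newcommand{\ep}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\wit}{\widetilde}
\newcommand{\wih}{\widehat}
\newcommand{\n}[1]{\|#1\|}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inte}{\operatorname{int}}

\begin{document}
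\title[Convergence or arbitrary dynamics]
{Convergence or arbitrary dynamics for state-dependent delay
differential equations of neuronal type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The scalar equation $\dot y(t)=F(y(t),y(t-\tau(y(t))))$, with $F$
nonincreasing in its first argument and with negative derivative in the
second one, models a neuron with delayed self-inhibition. It is proved that
exactly one of two situations occurs, and an explicit inequality decides
which. Either all the bounded solutions converge, whatever the delay; or
every embedding of a finite-dimensional ball into its interior is, up to an
arbitrarily small $C^1$ perturbation, the return map on an attracting
invariant manifold for some smooth $\tau$, whose size is bounded in terms of
$F$ alone. The second case includes the equation
$\dot y(t)=-y(t-\tau(y(t)))$. A similar alternative holds for a symmetric
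network of two neurons: below a sharp coupling threshold the global
attractor is a point for every delay, and above it the global attractor can
contain any hyperbolic attractor, even if the network is excitatory.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}
Much of what is known on the global behavior of delay differential
equations comes from monotonicity. When the delay is constant, scalar
equations with monotone feedback obey a Poincar\'e--Bendixson theorem
(Mallet-Paret and Sell \cite{mpse}), and the generic solution of a
dissipative, cooperative and irreducible system converges to an equilibrium
(Smith \cite{smit}). A basic question in the theory of state-dependent
delay equations (SDDEs) is how much of this picture survives when the delay
varies with the state.

Elia, Maroto, N\'u\~nez and Obaya \cite{emno} study a network of two groups
of neurons whose delay is a function of the present potentials. They bring
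comparison methods into this setting, prove that a global attractor exists,
and show that it is a copy of the base (a single point, for constant
coefficients) if all the minimal sets are exponentially stable. What the
attractor may contain in the remaining cases is not determined there.

Our purpose is to find out which dynamics a delay of this kind can produce
when the rest of the model is fixed. We give the answer for every equation
\begin{equation}\label{1.eq}
 \dot y(t)=F\big(y(t),\,y(t-\tau(y(t)))\big)
\end{equation}
in which the partial derivatives of $F$ satisfy $F_1\le0$ and $F_2<0$. It
depends only on whether there exist numbers
\begin{equation}\label{1.pair}
 a<b\qquad\text{with}\qquad F(b,a)>0>F(a,b)\,.
\end{equation}
If there are none, every bounded solution converges, for every delay.
Otherwise, {\em every embedding of a ball of any dimension into its
interior is, up to an arbitrarily small $C^1$ perturbation, the return map
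of \eqref{1.eq} on an attracting invariant manifold, for a suitable smooth
$\tau$}. The maximum delay can be fixed in advance. So, for instance, the
equation $\dot y(t)=-y(t-\tau(y(t)))$ with $0<\tau<14$ has chaotic
attractors of arbitrarily large dimension and entropy, according to the
choice of one function of one real variable.

The proof has two ingredients. The first one is a trapezoidal oscillation
which forgets everything about its past except the times at which it crossed
some prescribed levels. The second one is a small set of modifications of
$\tau$, which we call gates, each one acting on a short interval of values of
$y$. They add, erase, amplify and distort those crossing times. One turn of
the oscillation then performs one step of a recurrent neural network with
arbitrary weights. The main difficulty is that the solution meets each gate
twice, going up and going down, and must use the same delay on both
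occasions.

The results previously known for \eqref{1.eq} point to planar dynamics: see
Mallet-Paret and Nussbaum \cite{mpnu}, Krisztin and Arino \cite{krar} and
Kennedy \cite{kenn}, as well as the Morse decomposition of Bartha {\em et
al.}~\cite{bagk}. They rely on conditions which make $t-\tau(y(t))$
increasing, and our theorem shows that the planar picture is lost without
such conditions. Complicated solutions caused by a state-dependent delay
were constructed by Lani-Wayda and Walther \cite{lawa} and by Kennedy {\em et
al.}~\cite{kemw}. These are the closest results to ours. They concern
particular equations whose delay is a functional of the past history of the
solution. To our knowledge, no chaotic solution was known for monotone
feedback and a delay depending on $y(t)$ alone.

The realization of prescribed dynamics on invariant manifolds goes back to
Pol\'a\v cik \cite{pola} for parabolic equations, and was studied for
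constant delays by Faria and Magalh\~aes \cite{fama}. In those works it is
the nonlinearity that is chosen. The use of neural networks as an
intermediate step appears in Vakulenko \cite{vaku}. The idea of storing the
nodes of a network at successive times of one scalar signal comes from
delay-based computing: see Stelzer and Yanchuk \cite{stya}, where several
constant delays and time-modulated gains are used.

The paper has three more sections. Section \ref{sec2} contains two auxiliary
results, on invariant graphs and on approximation, and the facts on SDDEs
that we need. The alternative is stated and proved in Section \ref{sec3}.
Section \ref{sec4} applies it to a particular network of the family
considered in \cite{emno}. Above the exact threshold of delay-independent
stability, its global attractor can contain any hyperbolic attractor. This
happens even for excitatory couplings, for which constant delays give
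generic convergence.

Regarding the scope of the results, note that the attractors that we
construct are local ones, and that our delays, although smooth, have very
large derivatives.

\section{Basic notions and auxiliary results}\label{sec2}
A {\em local attractor\/} of a map or of a semiflow is a compact invariant
set which is Lyapunov stable and attracts every point of one of its
neighborhoods. A {\em hyperbolic attractor\/} is a local attractor of a
diffeomorphism which is also a hyperbolic set. Every $C^1$-close
diffeomorphism has a nearby hyperbolic attractor with topologically
conjugate dynamics: see Chapter 8 of Shub \cite{shub}.

The first result is a version of the classical graph transform. Products of
normed spaces carry the sum norm.
\begin{prop}\label{2.graph}
Let $G$ be a $C^1$ diffeomorphism of $\R^n$ with Lipschitz inverse, and let
$B\subset\inte B'$ be closed balls with $G(B)\subset\inte B$. For each
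$\gamma>0$ there is $\gamma_1>0$ with the following property. Let $\mY$ be a
closed convex subset of a Banach space, with
$0\in\mY\subseteq\{q\,|\;\n q\le\gamma_1\}$. Let
$P=(P_1,P_2)\colon B'\times\mY\to\R^n\times\mY$ be $C^1$ on a neighborhood of
$B'\times\mY$, and suppose that on $B'\times\mY$
\[
 |P_1(x,q)-G(x)|\le\gamma_1\,,\qquad \n{D(P_1-G)}\le\gamma_1\,,\qquad
 \n{DP_2}\le\gamma_1\,.
\]
Then $P_1(B\times\mY)\subset\inte B$, and there is a $C^1$ map
$h\colon B\to\mY$ with $\n{Dh}\le1$ such that
\begin{equation}\label{2.attr}
 \n{P_2(x,q)-h(P_1(x,q))}\le\tfrac12\,\n{q-h(x)}
 \quad\text{for }(x,q)\in B\times\mY\,.
\end{equation}
In addition, $\wit G(x):=P_1(x,h(x))$ satisfies
$\n{\wit G-G}_{C^1(B)}<\gamma$.
\end{prop}
\begin{proof}
Take a smooth $\chi\colon\R^n\to[0,1]$, equal to $1$ on $B$ and supported in
$\inte B'$, and replace $P$ by $(G+\chi\,(P_1-G),\,\chi P_2)$. This map sends
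$\R^n\times\mY$ to itself and satisfies the three bounds with a fixed
multiple $\gamma_2$ of $\gamma_1$. Let $\ell$ be the Lipschitz constant of
$G^{-1}$, and assume that $4\gamma_2\max(1,\ell)\le1$. If
$h\colon\R^n\to\mY$ is $1$-Lipschitz, then $g_h(x):=P_1(x,h(x))$ is a
homeomorphism of $\R^n$ with $2\ell$-Lipschitz inverse. Hence
$\Gamma h(g_h(x)):=P_2(x,h(x))$ defines another $1$-Lipschitz map, and
\[
\begin{split}
 \n{P_2(x,q)-\Gamma h(P_1(x,q))}&\le\n{P_2(x,q)-P_2(x,h(x))}
 +|g_h(x)-P_1(x,q)|\\ &\le2\gamma_2\,\n{q-h(x)}\,.
\end{split}
\]
So $\Gamma$ is a contraction for the uniform distance, and its fixed point
$h$ satisfies \eqref{2.attr}. The maps $h_j:=\Gamma^j0$ are $C^1$, with
\[
 Dh_{j+1}(g_{h_j}(x))=\big(D_xP_2+D_qP_2\,Dh_j(x)\big)
 \big(D_xP_1+D_qP_1\,Dh_j(x)\big)^{-1}.
\]
For small $\gamma_1$, this formula is a uniform contraction with respect to
$Dh_j$ on the continuous fields of operators of norm at most $1$. It depends
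continuously on $h_j$, since it vanishes for $x$ outside the compact set
$B'$. By the fiber contraction theorem of \cite{hipu}, $(Dh_j)$ converges
uniformly, and so $h$ is $C^1$. The other assertions are clear for small
$\gamma_1$.
\end{proof}
The activation function that our equation will produce is
\begin{equation}\label{2.psi0}
 \psi_0(s):=\sqrt{1+2s/\pi+s^2}-1\,.
\end{equation}
We apply it to vectors componentwise, and write $I_M:=[-1/4,1/4]^M$. The
next argument is standard in the theory of neural networks: see Pinkus
\cite{pink}.
\begin{prop}\label{2.dense}
Let $B'\subset\R^n$ be a closed ball containing $0$, and let
$G\in C^1(B',\R^n)$ satisfy $G(0)=0$. Then $G$ is a $C^1$ limit of maps
$x\mapsto L_2\,\psi_0(L_1x)$, where $L_1\colon\R^n\to\R^M$ and
$L_2\colon\R^M\to\R^n$ are linear, $L_1$ is injective, and
$L_1(B')\subset\inte I_M$.
\end{prop}
\begin{proof}
For $j\ge1$, the $j$-th Taylor coefficient of $\psi_0$ at $0$ is a rational
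polynomial in $1/\pi$ with leading coefficient $2^j\binom{1/2}{j}$, and hence
it is not zero. Differentiating $\psi_0(t\,c\cdot x)$ at $t=0$, we see that
the closed span in $C^1(B')$ of the functions $\psi_0(c\cdot x)$, for $c$ in
a small ball around $0$, contains all the powers $(c\cdot x)^j$. So it
contains the polynomials vanishing at $0$, and therefore the components of
$G$. To make $L_1$ injective, add rows to $L_1$ and null columns to $L_2$.
\end{proof}

\subsection{The semiflow and its return maps}
Let $F\colon\R^2\to\R$ and $\tau\colon\R\to[0,r]$ be $C^1$. We write
$y_t(s):=y(t+s)$ for $s\in[-r,0]$, and $\eta(t):=t-\tau(y(t))$. The set
\[
 \mC:=\big\{\varphi\in C^1([-r,0],\R)\,\big|\;
 \dot\varphi(0)=F\big(\varphi(0),\varphi(-\tau(\varphi(0)))\big)\big\}
\]
carries the $C^1$ distance. The following theorem, which also holds for
systems, is due to Walther \cite{walt1,walt2}; see also Section 3.2 of
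\cite{hkww}.
\begin{teor}\label{2.walther}
The set $\mC$ is a $C^1$ submanifold, on which \eqref{1.eq} defines a
continuous local semiflow $(t,y_0)\mapsto y_t$. It is $C^1$ in $y_0$, and
jointly $C^1$ for $t>r$. Its derivative sends a tangent vector $v_0$ to
$v_t$, where
\begin{equation}\label{2.var}
 \dot v=A(t)\,v+F_2\,v(\eta)\,,\qquad
 A(t):=F_1-F_2\,\dot y(\eta)\,\tau'(y)\,,
\end{equation}
and $F_1$, $F_2$ are evaluated at $(y(t),y(\eta(t)))$.
\end{teor}
The function $\dot y$ also solves \eqref{2.var} for $t\ge0$. Where
$\dot y\ne0$, the quotient $w:=-v/\dot y$ is the variation of the time at
which the solution crosses the level $\xi=y(t)$. The terms containing $A$
cancel in its derivative, so that
\begin{equation}\label{2.w}
 \frac{dw}{d\xi}=-\frac{F_2}{\dot y^{\,2}}\,\big(v(\eta)+\dot y(\eta)\,w\big)\,.
\end{equation}
This formula does not contain $\tau'$, and will allow us to work with very
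steep delays.
\begin{defi}\label{2.real}
Let $B\subset\R^n$ be a closed ball. Equation \eqref{1.eq} {\em realizes\/}
a $C^1$ map $\wit G\colon B\to\inte B$ if there are a number $\xi_0$, a
closed and bounded subset $\mV$ of
$\Sigma:=\{\varphi\in\mC\,|\;\varphi(0)=\xi_0,\ \dot\varphi(0)>0\}$, a $C^1$
embedding $\iota\colon B\to\mV$ and a constant $C$ such that
\begin{itemize}
\item[(a)] the first return map $P$ to $\Sigma$ is defined and $C^1$ on
$\mV$, and $P(\mV)\subset\inte_\Sigma\mV$;
\item[(b)] $P\circ\iota=\iota\circ\wit G$;
\item[(c)] $\dist(P^j(\varphi),\iota(B))\le C\,2^{-j}\dist(\varphi,\iota(B))$
for all $\varphi\in\mV$ and $j\ge0$.
\end{itemize}
\end{defi}

\section{The long-term dynamics of one neuron}\label{sec3}
In \eqref{1.eq}, $y$ represents the potential of a neuron with instantaneous
decay and delayed self-inhibition. These two features are expressed by the
next conditions.
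\begin{hipos}\label{3.hipos}
The function $F\colon\R^2\to\R$ is $C^1$, with $F_1\le0$ and $F_2<0$.
\end{hipos}
Our main result is the following alternative.
\begin{teor}\label{3.main}
Suppose that Hypotheses~\ref{3.hipos} hold.
\begin{itemize}
\item[(i)] If no pair satisfies \eqref{1.pair}, then every bounded solution
of \eqref{1.eq} converges to an equilibrium. This is true for every bounded
continuous delay, even if it depends on time or on the past of the solution.
\item[(ii)] If some pair satisfies \eqref{1.pair}, then there is $r>0$ with
the following property. For every $n\ge1$, every closed ball
$B\subset\R^n$, every $C^1$ embedding $G\colon B\to\inte B$ and every
$\gamma>0$, there is $\tau\in C^\infty(\R,(0,r))$ such that \eqref{1.eq}
realizes a map $\wit G$ with $\n{\wit G-G}_{C^1(B)}<\gamma$.
\end{itemize}
\end{teor}
\begin{nota}
For $F(\xi,\zeta)=-\mu\xi-k\zeta$ with $\mu\ge0$ and $k>0$, case (ii) occurs
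if and only if $k>\mu$. For $F=-\xi-k\tanh\zeta$ it occurs if and only if
$k>1$. For Wright's nonlinearity $F=k(1-e^\zeta)$ it occurs for all $k>0$.
\end{nota}
Part (i) is a sharpened form of a classical argument (see e.g.\ \cite{ivsh}).
\begin{proof}[Proof of Theorem~\ref{3.main}{\rm(i)}]
Let $r$ bound the delay, and suppose that a bounded solution has
$a:=\liminf y(t)<b:=\limsup y(t)$. A suitable sequence of translates of $y$
converges locally uniformly to a Lipschitz function
$\bar y\colon\R\to[a,b]$ with $\bar y(0)=b$ and
\begin{equation}\label{3.lim}
 \dot{\bar y}(t)\le F\big(\bar y(t),\min\nolimits_{[t-r,t]}\bar y\big)
 \le F(\bar y(t),a)\quad\text{for a.a.\ }t\,.
\end{equation}
If $F(b,a)\le0$, then $\dot{\bar y}\le C\,(b-\bar y)$ for a constant $C$, and
Gronwall's inequality gives $\bar y\equiv b$ on $(-\infty,0]$. Now
\eqref{3.lim} yields $0\le F(b,b)<F(b,a)$, a contradiction. So $F(b,a)>0$.
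In the same way $F(a,b)<0$, against the hypothesis. Hence $y$ has a limit,
which must be an equilibrium.
\end{proof}
The rest of this section is devoted to part (ii), whose hypotheses are
assumed from now on. We say that at time $t$ a solution {\em reads\/} the
time $\eta(t)$.

\subsection{The trapezoidal wave}
If $a<b$ satisfy \eqref{1.pair}, then $F(\xi,a)>0>F(\xi,b)$ for all
$\xi\in[a,b]$. So $F(\xi,N(\xi))=0$ defines a nonincreasing $C^1$ function
$N\colon[a,b]\to(a,b)$, with a unique fixed point $\xi_e$. A solution at the
level $\xi$ rises if $y(\eta)<N(\xi)$ and falls if $y(\eta)>N(\xi)$. The two
{\em ramps\/} are the solutions of
\[
 \dot U=F(U,a)\,,\quad U(0)=a\,,\qquad\text{and}\qquad
 \dot D=F(D,b)\,,\quad D(0)=b\,.
\]
Let $u$ and $d$ be their inverses, defined on $[a,b]$. The function $e:=u-d$
is strictly increasing, with $e(a)=-d(a)$ and $e(b)=u(b)$.
\begin{prop}\label{3.levels}
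Keeping $a$ fixed and increasing $b$ if needed, we can ensure that
\eqref{1.pair} holds and that there is $z\in(\xi_e,b)$, with $z\ne N(a)$, such
that
\begin{equation}\label{3.z}
 e(z)>0\qquad\text{and}\qquad e_0:=e(a)+e(b)-e(z)-e(N(z))>0\,.
\end{equation}
\end{prop}
\begin{proof}
Let $b$ increase to $b^*:=\sup\{\xi\,|\;F(\xi,a)>0\}\le\infty$. Then
\eqref{1.pair} persists, while $u$, $N$ and $\xi_e$ do not change. Moreover
$u(b)\to\infty$: if $b^*$ is finite it is an equilibrium of the equation for
$U$, and in any case $\dot U\le F(a,a)$. The quantity
\[
 e(\xi_e)-e(a)=u(\xi_e)+\int_a^{\xi_e}|F(\xi,b)|^{-1}\,d\xi
\]
stays below a constant $C$. Take $b$ with $e(b)>u(\xi_e)+2+C$, and
$z\ne N(a)$ with $u(\xi_e)+1<e(z)<u(\xi_e)+2$. Then $z>\xi_e\ge N(z)$, and
$e(z)+e(N(z))-e(a)<u(\xi_e)+2+C<e(b)$.
\end{proof}
We fix these $a$, $b$ and $z$, and set
\[
 \rho:=u(b)+d(a)\,,\qquad r:=3\rho\,.
\]
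(For $F=-\zeta$ one can take $a=-1$, $b=2$ and $z=1/2$, so that $r=27/2$.)
The {\em trapezoid\/} is the $5\rho$-periodic function which equals $a$ on
$[-2\rho,0]$, follows $U$ on $[0,u(b)]$, equals $b$ on $[u(b),u(b)+2\rho]$,
and follows $D$ on $[u(b)+2\rho,3\rho]$. We call these pieces the {\em lower
plateau}, the {\em ascent}, the {\em upper plateau\/} and the {\em descent}.
Ascents and descents are {\em passes}. With the delay $\rho$, each pass
reads the interior of the plateau which precedes it.

We will need eight more delays. Each one makes a pass, when it is at a given
level, read the last passage through another level along a given ramp. The
other pass has to use the same delay at that level, and the last column of
the table shows the time that it then reads.
\[
\begin{array}{c|l|l|l|l}
 &\text{pass}&\text{it reads}&\text{delay}&\text{the other pass reads}\\ \hline
 1&\text{ascent at }a&D\text{ at }a&2\rho&\rho\\
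 2&\text{ascent at }a&D\text{ at }N(a)&2\rho+d(a)-d(N(a))&u(b)+d(N(a))\\
 3&\text{ascent at }z&U\text{ at }a&u(z)&t_z\\
 4&\text{ascent at }z&U\text{ at }N(z)&u(z)-u(N(z))&t_z+u(N(z))\\
 5&\text{ascent at }z&D\text{ at }N(z)&u(z)+2\rho+d(a)-d(N(z))&u(N(z))+e_0\\
 6&\text{descent at }b&U\text{ at }z&u(b)+2\rho-u(z)&u(z)-2\rho\\
 7&\text{descent at }b&U\text{ at }N(b)&u(b)+2\rho-u(N(b))&u(N(b))-2\rho\\
 8&\text{descent at }a&D\text{ at }b&d(a)&-d(a)
\end{array}
\]
Here $t_z:=u(b)+2\rho-e(z)$. All these delays belong to $(0,r)$.
\begin{nota}\label{3.table}
In all the rows except 4 and 5, the other pass reads the interior of the
plateau which precedes it; in row 3 this is due to $e(z)>0$. In rows 4 and 5,
the descent at the level $z$ reads a past time later than $u(N(z))$; in row 5
this is due to $e_0>0$. From such a time up to the present one, the
trapezoid is strictly above $N(z)$.
\end{nota}

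\subsection{The gates}\label{3.secgates}
For a small $\sigma>0$, we define the {\em zones\/} $Z_a:=[a,a+\sigma]$,
$Z_z:=[z,z+\sigma]$ and $Z_b:=[b-\sigma,b]$. The set $\mR$ of {\em reference
levels\/} is the closed $\sigma$-neighborhood of $N(Z_a\cup Z_z\cup Z_b)$. We
have $N(b)\le N(z)<z$ and $N(a)\ne z$. So, if $\sigma$ is small, the zones
and $\mR$ are pairwise disjoint, $\mR$ lies between $Z_a$ and $Z_b$, and
$N(Z_z\cup Z_b)$ lies between $Z_a$ and $Z_z$.

Inside the zones we will replace some pieces of the passes by short {\em
arcs}. An arc starting at the level $\xi$ is the solution of
\[
 \dot X(t)=F(X(t),R(s+t))\,,\qquad X(0)=\xi\,,\qquad 0\le t\le\ell\,,
\]
where $R$ is $U$ or $D$. The restriction of $R$ to $[s,s+\ell]$ is the {\em
source\/} of the arc. It is {\em parallel\/} if $R$ has the direction of the
pass to which the arc belongs, and {\em opposite\/} otherwise. There are three
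kinds of arcs, and to each arc we attach a function $\psi$.

\smallskip
{\em Caps}. The upper cap begins the descent, and has $\xi=b$ and $R=U$. The
lower cap begins the ascent, and has $\xi=a$ and $R=D$. In both cases
$R(s)=N(\xi)$, and $\ell$ is a small number $\delta$. Then $\dot X(0)=0$, and
$\dot X$ has the sign of the pass on $(0,\delta]$. We set $\psi:=0$.

\smallskip
{\em Transfer gates}. Here $F(\xi,R(s))$ is nonzero and has the sign of the
pass, and $\ell$ is small. The {\em gain\/} of the gate is
\begin{equation}\label{3.gain}
 k:=1-\exp\left(-\int_0^\ell\frac{F_2\,\dot R(s+t)}{\dot X(t)}\,dt\right)
 =1-\frac{\dot X(0)}{\dot X(\ell)}\,\exp\int_0^\ell F_1\,dt\,.
\end{equation}
It is positive for an opposite source and negative for a parallel one, and
every small value of that sign is attained for a small $\ell$. We set
$\psi(x):=(1-k)\,x$.

\smallskip
{\em Slow gates}. These depend on a parameter $\ep>0$, common to all of them,
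which will tend to $0$. Let $R(s^*)=N(\xi)$. We take
$s:=s^*+\ep\alpha$ and $\ell:=\ep(\beta-\alpha)$, where $0<\alpha<\beta$ for
an opposite source and $\alpha<\beta<0$ for a parallel one. Then $\dot X$ has
the sign of the pass and is of order $\ep$, so that the arc covers an
interval of levels of width $O(\ep^2)$. We set
\begin{equation}\label{3.psi}
 \psi(x):=\beta\,\sqrt{1+(2\alpha x+x^2)/\beta^2}-\beta
\end{equation}
on the open set where $1+x/\alpha>0$ and the radicand is positive. For
$\alpha=1/\pi$ and $\beta=1$ this is $\psi_0$, and we speak of an {\em
activation}. If $|\alpha|\to\infty$ with $\alpha/\beta$ fixed, then
\begin{equation}\label{3.lin}
 \psi(x)\to(\alpha/\beta)\,x\qquad\text{in $C^1$ on compact sets}\,.
\end{equation}
A {\em reset\/} is a slow gate with opposite source, $\alpha/\beta$ small
and $\alpha$ large. An {\em amplifier\/} is a slow gate with parallel source
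and $|\alpha|$ large, and its {\em factor\/} is $\alpha/\beta>1$.

\smallskip
The meaning of $\psi$, which will be justified in Proposition~\ref{3.return},
is the following. Suppose that a solution arrives at an arc with a lag
$\ep S$, and that it went through the source with a lag $\ep S_R$. We call
$S$ and $S_R$ {\em shifts}. Then the arc changes the shift according to the
rule
\begin{equation}\label{3.rule}
 S\longmapsto S_R+\psi(S-S_R)\,.
\end{equation}

Shifts are stored in {\em cells}, which are pieces of the ramps free of
arcs. Given $M\ge1$, positive numbers $c_{ij}$ and a small $\kappa>0$, we
place gates and cells in this order:
\begin{list}{}{\leftmargin 26pt}
\item[{\bf S$_1$}] Ascent, zone $Z_a$. For $i=1,\ldots,M$: a transfer gate
with gain $\kappa$ and source in the cell $D_i^a$; a cell $U_i^a$; a reset.
\item[{\bf S$_2$}] Ascent, zone $Z_z$. For $i=1,\ldots,M$: a transfer gate
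with gain $-\kappa$ and source in $U_i^a$; an amplifier with factor
$\kappa^{-4}$; an activation; a cell $U_i^z$; a reset.
\item[{\bf S$_3$}] Descent, zone $Z_b$. For $i=1,\ldots,M+1$: $M$ transfer
gates, the $j$-th one with gain $\kappa c_{ij}$ and source in $U_j^z$; and,
only if $i\le M$, a cell $D_i^b$ and a reset.
\item[{\bf S$_4$}] Descent, zone $Z_a$. For $i=1,\ldots,M$: a transfer gate
with gain $-\kappa$ and source in $D_i^b$; a cell $D_i^a$.
\end{list}
More precisely, each item receives a closed interval of levels in the
interior of its zone, independent of $\kappa$ and $\ep$. All these intervals,
for both passes together, are pairwise disjoint, and each pass meets its own
ones in the order listed. A gate starts at the midpoint of its interval, and
the source of a transfer gate starts at the midpoint of the indicated cell.
We also fix $\xi_0\in\inte Z_a$ below all the intervals. If $\delta$,
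$\kappa$ and $\ep$ are small, then the caps reach neither these intervals nor
$\xi_0$, each gate stays in the interior of its interval, and the source of
each transfer gate stays in the interior of its cell.

This list defines a map $\Phi$ as follows. Given $m\in I_M$, assign the shift
$-\kappa^2m_i$ to the cell $D_i^a$ of a first descent, and the shift $0$ to
its reference levels. Start from $\xi_0$ with $S=0$ and go through the
ascent, the next descent and the lower cap, applying \eqref{3.rule} at each
arc. Each cell and each reference level receives the value that $S$ has when
it is crossed. If $S_i$ is the new shift of $D_i^a$ and $S_*$ is the final
value of $S$, then
\begin{equation}\label{3.Phi}
 \Phi_i(m):=-\kappa^{-2}(S_i-S_*)\,.
\end{equation}
\begin{prop}\label{3.program}
Let $W$ be a real $M\times M$ matrix, and let $\gamma>0$. There are
$c_{ij}>0$ such that, for every small enough $\kappa$, the resets and
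amplifiers can be chosen so that $\Phi$ is defined on $I_M$ and
$\n{\Phi-W\psi_0}_{C^1(I_M)}<\gamma$.
\end{prop}
\begin{proof}
Choose $c_{ij}>0$ with $c_{ij}-c_{M+1,j}=W_{ij}-W_{i-1,j}$ for $i\le M$, where
$W_{0j}:=0$. Suppose first that $\psi=0$ for the resets and
$\psi(x)=\kappa^{-4}x$ for the amplifiers. Then {\bf S$_1$} gives the shift
$-\kappa^3m_i$ to $U_i^a$, and the shift $0$ to the reference levels of the
ascent below $Z_z$. In the $i$-th block of {\bf S$_2$}, $S$ takes the values
$\kappa^4m_i$, $m_i$, $\psi_0(m_i)$ and $0$, so that $U_i^z$ has shift
$\psi_0(m_i)$. The descent leaves the upper cap with $S=0$. By {\bf S$_3$},
the shift of $D_i^b$ is
\[
 \kappa\sum\nolimits_jc_{ij}\,\psi_0(m_j)+O(\kappa^2)\,.
\]
The same expression with $i=M+1$ gives the shift of the reference levels of
the descent, which is $S_*$ by the rule for the lower cap. Finally,
{\bf S$_4$} gives
\[
 S_i-S_*=-\kappa^2\sum\nolimits_{l\le i}\sum\nolimits_j
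 (c_{lj}-c_{M+1,j})\,\psi_0(m_j)+O(\kappa^3)\,.
\]
All the remainders are linear functions of $\psi_0(m)$. Hence
$\Phi=W\psi_0+O(\kappa)$ in $C^1(I_M)$. Once $\kappa$ is fixed,
\eqref{3.lin} allows us to replace the ideal resets and amplifiers by actual
ones, with an arbitrarily small $C^1$ error in this finite composition.
\end{proof}

\subsection{The definition of the delay}
The {\em wave\/} $p$ is the continuous periodic function obtained from the
trapezoid when each arc replaces the piece of its pass which covers the same
levels. The plateaus keep the length $2\rho$. We put the origin of time at
the point where the ascent of $p$ crosses $\xi_0$, and call $T_p$ the period.
Each source lies in a cell or at reference levels, where $p$ follows a ramp.
The {\em delay of an arc\/} is the time elapsed from the last passage of $p$
through the beginning of the source to the beginning of the arc.

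Let $\lambda:=\ep^3$ and
$\tau_0:=\frac12\min\big(u(b)-u(N(b)),\,d(a)-d(N(a))\big)$. We call {\em
layers\/} the intervals of width $\lambda$ placed at both sides of the
interval of levels covered by each arc. Two of them, $[a-\lambda,a]$ and
$[b,b+\lambda]$, lie outside $(a,b)$. We define $\tau$ to be
\begin{itemize}
\item[--] the delay of the arc, on the levels covered by an arc;
\item[--] $\rho$, on the other levels of $[a,b]$ outside the layers;
\item[--] $\tau_0$, outside $[a-\lambda,b+\lambda]$.
\end{itemize}
On each layer we join the two adjacent constants by rescaling one fixed
$C^\infty$ function, which vanishes on $(-\infty,0]$, equals $1$ on
$[1,\infty)$, and has positive derivative on $(0,1)$.

The total duration of the arcs tends to $0$ with $\delta$, $\kappa$ and
$\ep$. So the crossing times of $p$ are as close as we want to those of the
trapezoid, and the delay of each arc is close to an entry of the table, if
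first $\sigma$ and then $\delta$, $\kappa$ and $\ep$ are small. In
particular $\tau\in C^\infty(\R,(0,r))$. Rows 4 and 5 are used only by slow
gates. Therefore Remark~\ref{3.table} provides $\delta_0>0$, depending only on
$F$, $a$, $b$ and $z$, for which the following properties hold.
\begin{itemize}
\item[\bf P1] If a pass of $p$ uses the delay $\rho$, or uses the delay of a
cap or transfer gate of the other pass at the levels of that arc, then it
reads the preceding plateau, at distance at least $\delta_0$ from its ends.
\item[\bf P2] If a pass of $p$ uses the delay of a slow gate of the other pass
at the level $\xi$ of that gate, then, between the time that it reads and the
preceding plateau, $p$ stays at distance at least $\delta_0$ from $N(\xi)$.
\end{itemize}
We also require that $\delta<\min(\delta_0,\tau_0)/10$, and that each ramp
remain in $\inte\mR$ for a time $3\delta$ before and after crossing $N(a)$ or
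$N(b)$. The parameters are chosen in this order: $\sigma$; $M$, $c_{ij}$ and
the intervals of levels; $\delta$; $\kappa$; the pairs $(\alpha,\beta)$; and,
last, $\ep$.

\subsection{The return map}
Everything except $\ep$ is now fixed, with $\Phi$ defined on $I_M$. The
symbols $O$ and $o$ refer to $\ep\to0$, and $c$ and $C$ are positive constants
independent of $\ep$.

Let $p^0$ be the limit of $p$ as $\ep\to0$. Let $K\subset(-r,0)$ be the
compact set of times at which $p^0$ is either on the lower plateau, at
distance at least $\delta_0/2$ from its ends, or on the descent, at a
reference level or in one of the cells $D_i^a$. Note that $-\rho\in K$, and
that $p$ is constant or follows $D$ on a fixed neighborhood of each component
of $K$. Let $K_i$ be the component corresponding to $D_i^a$, and fix
$s_i\in K_i$. We take smooth functions $\chi_i$, equal to $1$ on $K_i$ and
supported in a small neighborhood of it, and a smooth function $\chi_0$ which
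vanishes on $K$ and has $\chi_0(0)=0$ and $\dot\chi_0(0)=1$. Let
$C_0:=1+\max_{[a-1,b+1]^2}|F|$, and choose $\wih p\in C^1([-r,0],\R)$, equal
to $p$ on $K$ and near $0$, with $|\wih p-p|\le\ep^2$ and derivative bounded
by $C_0$. We define
\[
 Y:=\{q\in C^1([-r,0],\R)\,|\;q(0)=\dot q(0)=q(s_1)=\cdots=q(s_M)=0\}
\]
and, for $(m,q)\in\R^M\times Y$,
\[
\begin{split}
 \wit\varphi&:=\wih p+\ep\,\kappa^2\sum\nolimits_im_i\,\chi_i\,\dot p+\ep\,q\,,\\
 \Theta(m,q)&:=\wit\varphi+\big(F(\xi_0,\wit\varphi(-\rho))-F(\xi_0,a)\big)\,\chi_0\,.
\end{split}
\]
Since $\tau(\xi_0)=\rho$, the map $\Theta$ is a $C^1$ diffeomorphism from
$\R^M\times Y$ onto $\{\varphi\in\mC\,|\;\varphi(0)=\xi_0\}$, which is
bi-Lipschitz on bounded sets. Finally, we set
\[
\begin{split}
 \n q_\ep&:=\sup\nolimits_K|q|+\ep^{1/2}\sup\nolimits_{[-r,0]}|q|\,,\\
 \mQ&:=\big\{q\in Y\,\big|\;\sup\nolimits_K|q|\le\ep^{1/2},\
 \sup|q|\le\ep^{-1/4},\ \sup|\dot q|\le4C_0/\ep\big\}\,.
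\end{split}
\]
The set $\mQ$ is a closed convex neighborhood of $0$ in $Y$, on which
$\n q_\ep\le2\ep^{1/4}$.
\begin{prop}\label{3.return}
For small $\ep$, the first return map to $\Sigma$ is defined and $C^1$ on a
neighborhood of $\Theta(I_M\times\mQ)$. Write it in the coordinates $\Theta$ as
$(m,q)\mapsto(m^+,q^+)$. Then $q^+\in\inte\mQ$ and, uniformly in
$(m,q)\in I_M\times\mQ$ and $(\mu,\w)\in\R^M\times Y$,
\begin{align*}
 m^+&=\Phi(m)+o(1)\,,\\
 |Dm^+(\mu,\w)-D\Phi(m)\,\mu|&\le o(1)\,|\mu|+C\,\n\w_\ep\,,\\
 \n{Dq^+(\mu,\w)}_\ep&\le o(1)\,(|\mu|+\n\w_\ep)\,,\\
 \n{Dq^+(\mu,\w)}_{C^1}&\le C_\ep\,(|\mu|+\n\w_\ep)\,,
\end{align*}
where $C_\ep$ is a constant depending on $\ep$.
\end{prop}
\begin{proof}
Let $|\mu|+\n\w_\ep=1$. Let $y$ be the solution with $y_0=\Theta(m,q)$, and
let $v$ solve \eqref{2.var} with $v_0=\ep^{-1}D\Theta(m,q)(\mu,\w)$. We write
$f\approx g$ if $f-g=o(1)+O(\n\w_\ep)$. When $y$ crosses a level during a
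pass, $\ep S$ denotes its lag with respect to $p$, and $w=-v/\dot y$ is the
derivative of $S$ in the direction $(\mu,\w)$. We say that a time interval on
which $p$ follows a ramp {\em has shift\/} $(S_R,w_R)$ if, on it,
\begin{equation}\label{3.shift}
 y(t)=p(t-\ep S_R)+o(\ep)\qquad\text{and}\qquad v(t)\approx-w_R\,\dot p(t)\,.
\end{equation}
By construction, $K_i$ has shift $(-\kappa^2m_i,-\kappa^2\mu_i)$, and the
parts of $K$ at reference levels have shift $(0,0)$. On the part of $K$
contained in the plateau,
\begin{equation}\label{3.plat0}
 y=a+O(\ep^{3/2})\qquad\text{and}\qquad v\approx0\,.
\end{equation}
On the whole of $[-r,0]$ we have the rough bounds
\begin{equation}\label{3.rough}
 y-p=O(\ep^{3/4})\,,\qquad\dot y=O(1)\,,\qquad v=O(\ep^{-1/2})\,.
\end{equation}
We follow $y$ through the finitely many pieces of one turn, in chronological
order. We will see that $S$ and $w$ are bounded at the end of each piece, and
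that
\begin{equation}\label{3.fine}
 y-p=O(\ep)\qquad\text{and}\qquad v=O(1)\qquad\text{for }t\ge0\,,
\end{equation}
so that \eqref{3.rough} remains valid. We will also see that each arc changes
$S$ by the rule \eqref{3.rule}, up to $o(1)$, and changes $w$ by the
derivative of this rule, up to $\approx$. In particular, the arguments of the
functions \eqref{3.psi} stay in compact subsets of their domains. There are
five types of pieces.

\smallskip
{\em Step 1: ramps}. Consider an interval of levels on which the current pass
of $p$ follows its ramp and $\tau$ is constant, equal to $\rho$ or to the
delay of a cap or transfer gate of the other pass. By {\bf P1}, the solution
reads the preceding plateau. In the first ascent, \eqref{3.plat0} gives
$\frac d{dt}u(y)=1+O(\ep^{3/2})$. Since $\tau'(y)=0$, equation \eqref{2.var}
gives
\[
 \frac d{dt}\,\frac v{F(y,a)}=o(1)\,v+O(v(\eta))\,.
\]
So the change of $S$ is $o(1)$ and the change of $w$ is $\approx0$. After the
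first ascent we use the estimate \eqref{3.plat} of Step 5 instead of
\eqref{3.plat0}, and the same computation shows that the changes of $S$ and
$w$ are $O(\ep^2)$ and $o(1)$. In particular, each cell and each component of
$\mR$ has a shift in the sense of \eqref{3.shift}, given by the current values
of $S$ and $w$.

\smallskip
{\em Step 2: thin intervals}. These are the layers contained in $[a,b]$ and
the levels covered by the slow gates of the other pass. Suppose that on an
interval of levels of width $h$ the derivative $\dot y$ has the sign of the
pass and $|\dot y|\ge\nu$. Then the crossing takes a time at most $h/\nu$, and
\eqref{2.w} and \eqref{3.rough} give
\begin{equation}\label{3.thin}
 |dw/d\xi|\le C\,\nu^{-2}(\ep^{-1/2}+|w|)\,.
\end{equation}
On a thin interval at the level $\xi$, the delay lies between $\rho$ and the
delay $\tau_1$ of an arc. So $\eta$ lies between $t-\rho$, which is on the
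preceding plateau, and $t-\tau_1$; and $p$ is monotone between these two
times.

Assume first that the arc is not a slow gate of the current pass. Then
$p(t-\tau_1)$ is at distance at least $c$ from $N(\xi)$, on the side of the
plateau. This follows from {\bf P1} and {\bf P2} for the arcs of the other
pass, and from $\dot X\ne0$ at the adjacent end for those of the current one.
By \eqref{3.rough} we can take $\nu=c$, and here $h=O(\ep^2)$.

Assume now that the interval is a layer adjacent to a slow gate of the
current pass. For times within $o(\ep)$ of the arrival at the layer, formula
\eqref{3.slow} of Step 4 shows that $F(y(t),y(t-\tau_1))$ has the sign of the
pass and modulus at least $c\,\ep$. The same is true when $t-\tau_1$ is
replaced by a time closer to the plateau. At reference levels this follows
from \eqref{3.shift} and the monotonicity of $p$, and elsewhere from
\eqref{3.rough}. So we can take $\nu=c\,\ep$, and here $h=\ep^3$.

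In both cases the crossing time is $O(\ep^2)$. Hence $S$ changes by $O(\ep)$
and, by \eqref{3.thin}, $w$ changes by $O(\ep^{1/2})$.

\smallskip
{\em Step 3: transfer gates}. Let $t_p$ be the time at which $p$ enters the
gate, and let $(S_R,w_R)$ be the shift of the cell containing its source. We
extend the arc $X$ slightly beyond $[0,\ell]$. The delay is constant, so that
$\Delta(t):=\ep^{-1}\big(y(t)-X(t-t_p-\ep S_R)\big)$ and
$\wit v(t):=v(t)+w_R\dot X(t-t_p)$ satisfy
\[
 \dot\Delta=F_1\Delta+o(1)\qquad\text{and}\qquad\dot{\wit v}\approx F_1\wit v\,,
\]
with $F_1$ evaluated along the arc. At both ends of the gate,
$\Delta=-\dot X\,(S-S_R)+o(1)$ and $\wit v=-\dot X\,(w-w_R)+o(1)$. By
\eqref{3.gain}, the gate multiplies $S-S_R$ and $w-w_R$ by $1-k$, with the
announced errors.

\smallskip
{\em Step 4: slow gates}. Let $\xi$ be the level of the gate, $\tau_1$ its
delay, and $t_p$ the time at which $p$ enters it. Let $(S_R,w_R)$ be the shift
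of the reference levels containing its source. We set
$c_0:=F_2(\xi,N(\xi))\,\dot R(s^*)\ne0$ and use the variable
$\theta:=\alpha-S_R+(t-t_p)/\ep$. For bounded $\theta$ and
$y(t)=\xi+O(\ep^2)$, \eqref{3.shift} gives
\begin{equation}\label{3.slow}
 F(y(t),y(t-\tau_1))=\ep\,(c_0\,\theta+o(1))\,.
\end{equation}
Thus $dy/d\theta=\ep^2(c_0\theta+o(1))$ inside the gate. In the same way,
$X(\ell)-X(0)=\ep^2\big(c_0(\beta^2-\alpha^2)/2+o(1)\big)$. The solution
enters at $\theta_0=\alpha+S-S_R$, which has the sign of $\alpha$. Therefore
it leaves at a value $\theta_1$ of the same sign, with
\[
 \theta_1^2=\theta_0^2+\beta^2-\alpha^2+o(1)\,.
\]
Both $\theta_0$ and $\theta_1$ are bounded away from $0$, because $S-S_R$
stays in a compact subset of the domain of $\psi$. The new shift is
$S_R+\theta_1-\beta=S_R+\psi(S-S_R)+o(1)$.

At the entrance $v/\ep=-c_0\theta_0w+o(1)$, and inside the gate
$\dot v\approx-c_0w_R$. So at the exit
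$v/\ep\approx-c_0\theta_0w-c_0(\theta_1-\theta_0)\,w_R$, and the new value of
$w$ is $\approx w_R+(\theta_0/\theta_1)(w-w_R)$. This is the required formula,
since $\theta_0/\theta_1=\psi'(S-S_R)+o(1)$.

\smallskip
{\em Step 5: plateaus and caps}. We treat the upper ones; the argument for
the lower ones is obtained by changing $y$ into $-y$. Let $\tau_1$ be the
delay of the upper cap, so that $\tau$ decreases from $\tau_1$ to $\tau_0$ on
$[b,b+\lambda]$. Let $t^*$ be the time at which the ascent of $p$ crosses
$N(b)$, and let $J:=[t^*-2\delta,t^*+2\delta]$. By Step 1, $\dot y\ge c$ on
$J$, and $J$ has a shift $(S_R,w_R)$. We take $S_R$ so that $y$ crosses $N(b)$
exactly at $t^\sharp:=t^*+\ep S_R$, and set $t_2:=t^\sharp+\tau_1$. The
plateau of $p$ ends at $t_2-\ep S_R$. By the choice of $\tau_0$ and $\delta$,
once $y$ has reached $b$,
\begin{equation}\label{3.low}
 \eta\le\max J\quad\Longrightarrow\quad\tau(y)=t-\eta\ge\tau_0+c
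 \quad\Longrightarrow\quad y<b+\lambda\,.
\end{equation}

When $y$ reaches $b$, it reads the lower plateau. As long as $\eta\le\min J$
we have $y(\eta)\le N(b)-c$, and hence $\dot y\ge c$. By \eqref{3.low}, $\eta$
reaches $\min J$ after a time $O(\lambda)$, say at $t_1$; and by
\eqref{3.thin}, $v$ remains bounded meanwhile. We claim that
\[
 y\ge b\quad\text{and}\quad\min J\le\eta\le t^\sharp+\delta/2
 \qquad\text{on }[t_1,t_2]\,.
\]
It suffices to check the three boundary cases for $t<t_2$, using
$\dot\eta=1-\tau'(y)\,\dot y$.
\begin{itemize}
\item[--] If $y=b$, then $\eta=t-\tau_1<t^\sharp$, so that $\dot y>0$.
\item[--] If $\eta=\min J$, then $\dot y>0$, so that $\dot\eta\ge1$.
\item[--] If $\eta=t^\sharp+\delta/2$, then $\dot y\le-c$ and
$\tau_0+c\le\tau(y)\le\tau_1-\delta/2$. Hence $\tau'(y)\le-c/\lambda$, so that
$\dot\eta<0$.
\end{itemize}

For $t>t_2$ and while $y\ge b$, we have $\eta\ge t-\tau_1>t^\sharp$, so that
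$\dot y\le-c\,(t-t_2)$ and $\dot\eta\le1$. Hence $y$ is back at the level $b$
at a time $t_2+O(\lambda^{1/2})$, with $\eta$ still in $J$. Let $\wit X$ solve
$\dot{\wit X}=F(\wit X,y(t-\tau_1))$ with $\wit X(t_2)=b$. At that time
$\wit X=b+O(\lambda)$, and from then to the end of the cap $y$ solves the same
equation. So $y-\wit X=O(\lambda)$. Since \eqref{3.shift} implies
$\wit X(t)=p(t-\ep S_R)+o(\ep)$, and $\dot p\ne0$ at the end of the cap, the
solution leaves the cap with $S=S_R+o(1)$.

From $t_1$ to the end of the cap we have $\eta\in J$ and $\tau'(y)\le0$.
Hence the coefficient of \eqref{2.var} satisfies $A\le0$, and $v$ is bounded.
On $[t_1,t_2-3\delta]$ we also have $\tau_0+c\le\tau(y)\le\tau_1-\delta/2$, so
that $A\le-c/\lambda$. Since $v$ and $\dot y$ both solve \eqref{2.var},
\begin{equation}\label{3.plat}
 y=b+O(\lambda)\,,\quad\dot y=O(\lambda)\,,\quad v=O(\lambda)
 \qquad\text{on }[t_1+\delta,\,t_2-3\delta]\,.
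\end{equation}
This interval contains the times of the plateau of $p$ at distance at least
$\delta_0/3$ from its ends. Finally, $\wit v:=v+w_R\,\dot y$ solves
\eqref{2.var}, is $O(\lambda)$ at $t_2-3\delta$, and is $\approx0$ on $J$. As
$A\le0$, it remains $\approx0$ up to the end of the cap. There,
$w\approx w_R$.

For the lower cap the errors are smaller. In that case $J$ belongs to the
descent, where Step 1 gives $y(t)=p(t-\ep S_R)+O(\lambda)$ and
$\wit v=o(1)$. So the solution leaves the lower cap with $S=S_R+O(\ep^2)$ and
$w=w_R+o(1)$.

\smallskip
{\em Conclusion}. The five steps prove \eqref{3.fine}, and show that the next
upward crossing of $\xi_0$ takes place at a time $T=T_p+\ep S_*>r$. All the
crossings of $\xi_0$ are transversal, so that the return map is $C^1$ by
Theorem~\ref{2.walther}. Let $w_*$ be the value of $w$ at $T$. The derivative
of $y_T$ in the direction $(\mu,\w)$ is $\ep\,v^+$, where
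$v^+(s):=v(T+s)+w_*\,\dot y(T+s)$.

The descent has no gate of its own between $Z_b$ and $Z_a$. So, by Steps 1, 2
and 5, all its reference levels have $S=S_*+O(\ep)$ and $w=w_*+o(1)$. Let
$(S_i,w_i)$ be the values at the midpoint of $D_i^a$. For $s\in K_i$,
\[
\begin{split}
 y(T+s)&=p(s)-\ep\,(S_i-S_*)\,\dot p(s)+O(\ep^2)\,,\\
 v^+(s)&=-(w_i-w_*)\,\dot p(s)+o(1)\,.
\end{split}
\]
On the rest of $K$, using also \eqref{3.plat} for the lower plateau,
$y_T=p+O(\ep^2)$ and $v^+=o(1)$. On the whole of $[-r,0]$, $y_T=p+O(\ep)$ and
$v^+=O(1)$. Applying $\Theta^{-1}$ we obtain
\[
 m_i^+=-\kappa^{-2}(S_i-S_*)+O(\ep)\,,\qquad
 Dm_i^+(\mu,\w)=-\kappa^{-2}(w_i-w_*)+o(1)\,,
\]
and the first two estimates follow from \eqref{3.Phi} and the chain rule.
Moreover, $q^+$ is $O(\ep)$ on $K$ and $O(1)$ on $[-r,0]$, and its derivative
is bounded by $3C_0/\ep$. So $q^+\in\inte\mQ$. The function $Dq^+(\mu,\w)$ is
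$o(1)$ on $K$ and $O(1)$ on $[-r,0]$, which gives the third estimate. The last
one holds because \eqref{2.var} and \eqref{3.rough} bound $\dot v$ and
$\ddot y$ on $[0,T]$ by $C/\lambda$.
\end{proof}

\subsection{Realization of the prescribed dynamics}
It remains to choose the parameters, and a norm for which
Proposition~\ref{2.graph} applies.
\begin{proof}[Proof of Theorem~\ref{3.main}{\rm(ii)}]
After a small perturbation we can assume that $G$ is smooth. By Brouwer's
theorem and a translation, we can assume that $0\in B$ and $G(0)=0$. By the
disc theorem (Chapter 8 of \cite{hirs}), $G$ extends to a diffeomorphism of
$\R^n$ which is affine outside a compact set. We fix a closed ball $B'$ with
$B\subset\inte B'$, take $\gamma_1$ from Proposition~\ref{2.graph}, and set
$\gamma_2:=\gamma_1/10$.

Proposition~\ref{2.dense} provides $M$, $L_1$ and $L_2$ such that
$L_2\psi_0(L_1x)$ is $\gamma_2$-close to $G$ in $C^1(B')$. Let $E$ be a
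complement of the range of $L_1$, write $m=L_1x+\nu$ with $\nu\in E$, and let
$W:=L_1L_2$. In the coordinates $(x,\nu)$, the map $W\psi_0$ is
\[
 (x,\nu)\longmapsto\big(L_2\,\psi_0(L_1x+\nu),\,0\big)\,.
\]
We multiply the norm of $E$ by a constant so large that the derivative of
this map with respect to $\nu$ has norm at most $\gamma_2$ on $I_M$. Next we
take a closed ball $V\subset E$ centered at $0$, of radius at most $\gamma_2$,
so small that $L_1(B')+V\subset I_M$ and that the map is $3\gamma_2$-close to
$(G(x),0)$ in $C^1(B'\times V)$. By Proposition~\ref{3.program}, we can choose
the gates so that $\Phi$ is $4\gamma_2$-close to $(G(x),0)$ in
$C^1(B'\times V)$ and its second component takes values in $\frac12V$.

On $Y$ we use the norm $\Lambda_1\n q_\ep+\Lambda_2\n q_{C^1}$, which is
equivalent to the $C^1$ norm, and we make three choices in the estimates of
Proposition~\ref{3.return}. First, $\Lambda_1$ is so large that the term
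$C\n\w_\ep$ contributes at most $\gamma_2$ to the norm of the derivative.
Second, $\ep$ is so small that each term $o(1)$ contributes at most
$\gamma_2$, the $E$-component of $m^+$ lies in $\inte V$, and
$2\Lambda_1\ep^{1/4}\le\gamma_2$. Third, $\Lambda_2>0$ is so small that the
term containing $C_\ep$ contributes at most $\gamma_2$ and
$\Lambda_2\n q_{C^1}\le\gamma_2$ on $\mQ$.

Then the return map satisfies the hypotheses of Proposition~\ref{2.graph} with
$\mY:=V\times\mQ$, and it sends $B\times\mY$ into its interior. Let $h$ and
$\wit G$ be given by that proposition. We take as $\mV$ the image of
$B\times\mY$ in $\Sigma$, and as $\iota(x)$ the image of $(x,h(x))$.
Conditions (b) and (c) of Definition~\ref{2.real} follow from \eqref{2.attr}.
\end{proof}
\begin{coro}\label{3.coro}
In case {\rm(ii)} of Theorem~\ref{3.main}, let $\Lambda$ be a hyperbolic
attractor of a diffeomorphism $f$ of a closed manifold $\mM$. Then there is
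$\tau\in C^\infty(\R,(0,r))$ for which \eqref{1.eq} has a local attractor
$\mK$, without equilibria, whose return map is topologically conjugate to
$f|_\Lambda$. In particular, the dimension and the topological entropy of the
local attractors of \eqref{1.eq} admit no bound in terms of $F$ and $r$.
\end{coro}
\begin{proof}
Embed $\mM$ in $\R^n$ with $n\ge2\dim\mM+3$. The inclusion and $f$ are
isotopic embeddings, so that $f$ extends to a compactly supported
diffeomorphism of $\R^n$ (Chapter 8 of \cite{hirs}). We compose it with a
diffeomorphism which fixes $\mM$ pointwise and contracts strongly its normal
directions, and with a radial contraction acting outside a large ball. The
result is a diffeomorphism $G$ which has $\Lambda$ as a hyperbolic attractor
and maps a ball $B\supset\mM$ into its interior. For small $\gamma$, the map
$\wit G$ of Theorem~\ref{3.main} has a conjugate attractor $\wit\Lambda$.

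By Definition~\ref{2.real}, an orbit of $P$ starting near $\iota(\wit\Lambda)$
stays close and is asymptotic to the image under $\iota$ of a pseudo-orbit of
$\wit G$ whose jumps are small and tend to $0$. Such a pseudo-orbit remains
near $\wit\Lambda$ and converges to it. So $\iota(\wit\Lambda)$ is a local
attractor of $P$, and the union $\mK$ of its orbits is a local attractor of
the semiflow. For the last assertion, take hyperbolic automorphisms of tori,
and recall that the return time is close to $5\rho$.
\end{proof}
\begin{notas}\label{3.notas}
1.~For small $\sigma$ we have $\tau(\xi_e)=\rho$, while the solutions in $\mK$
cross the equilibrium $\xi_e$ at intervals longer than $2\rho$. So they are
slowly oscillating, which is the class for which the planar attractor of
\cite{krar} is obtained. The map $\eta$ is not monotone along them.
\smallskip\par
2.~Given $\gamma_0>0$, we can require that $y(\eta(t))$ be at distance less
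than $\gamma_0$ from $\{a,b,N(a),N(b)\}$, except on a set of times of measure
less than $\gamma_0$ in each turn. Indeed, $y(\eta)$ is $a+o(1)$ or $b+o(1)$
in Step 1, and it is within a fixed multiple of $\delta$ of $N(a)$ or $N(b)$
in Step 5, from $t_1$ on. The remaining times have measure tending to $0$ with
$\kappa$ and $\ep$.
\end{notas}

\section{A network of two neurons}\label{sec4}
We now consider the system
\begin{equation}\label{4.net}
\left\{\;
\begin{aligned}
 \dot y_1(t)&=-y_1(t)+k\tanh\big(y_2(t-\tau(y_1(t),y_2(t)))\big)\,,\\
 \dot y_2(t)&=-y_2(t)+k\tanh\big(y_1(t-\tau(y_1(t),y_2(t)))\big)\,,
\end{aligned}\right.
\end{equation}
where $k\in\R$ and $\tau\colon\R^2\to[0,r]$ is $C^1$. It belongs to the family
studied in \cite{emno}. By Theorem 3.2 of that paper it has a global
attractor $\mA$, which is formed by the segments of the solutions defined and
bounded on $\R$. Local attractors refer to the semiflow on the analogue of
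the manifold $\mC$.
\begin{teor}\label{4.teor}
\begin{itemize}
\item[(i)] If $|k|\le1$, then $\mA=\{0\}$ for every delay.
\item[(ii)] If $|k|>1$, there is $r>0$ with the following property. For every
hyperbolic attractor $\Lambda$ of a diffeomorphism $f$ of a closed manifold,
there is $\tau\in C^\infty(\R^2,(0,r))$ such that $\mA$ contains a local
attractor, without equilibria, whose return map is topologically conjugate
to $f|_\Lambda$.
\end{itemize}
\end{teor}
\begin{proof}
(i) Let $R$ be the supremum of $|y_1|$ and $|y_2|$ for a solution bounded on
$\R$. Variation of constants gives $R\le|k|\tanh R$, and hence $R=0$.

(ii) Our delay will depend only on $y_1$. So, changing $y_2$ into $-y_2$ if
needed, we can assume that $k<-1$. On the invariant set $y_1=y_2$, the system
reduces to \eqref{1.eq} with $F(\xi,\zeta)=-\xi+k\tanh\zeta$. Let $\xi_*>0$
solve $|k|\tanh\xi_*=\xi_*$; by concavity, $|k|\tanh'(\xi_*)<1$. For each
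$a\in(-\xi_*,0)$ the pair $(a,-a)$ satisfies \eqref{1.pair}, and
Proposition~\ref{3.levels} provides $b\in[-a,\xi_*)$. As $a\to-\xi_*$, the
moduli of $a$, $b$, $N(a)$ and $N(b)$ tend to $\xi_*$. We fix $a$ and
$\vartheta<1$ such that $|k|\tanh'<\vartheta$ at these four points. This also
fixes $r$. We take $\gamma_0>0$ such that the same inequality holds within
distance $2\gamma_0$ of them, and such that
\[
 \vartheta_1:=\vartheta+\frac{2\gamma_0|k|}{1-\exp(-r)}<1\,.
\]
Let $\tau$ and $\mK$ be given by Corollary~\ref{3.coro} and
Remark~\ref{3.notas}.2. We use the delay $\tau(y_1)$ in \eqref{4.net}, and
call $\mK_2$ the diagonal copy of $\mK$. It is compact and invariant, and
hence contained in $\mA$. We must prove that it is a local attractor.

Let $\mU$ be a small closed neighborhood of $\mK_2$. We claim that every
solution on $(-\infty,0]$ whose segments lie in $\mU$ belongs to $\mK_2$. Both
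equations have the same delay, so that $\Delta:=y_1-y_2$ satisfies
\[
 \dot\Delta(t)=-\Delta(t)+g(t)\,\Delta(\eta(t))\,,\qquad
 g(t)=|k|\tanh'(\zeta(t))\,,
\]
with $\zeta(t)$ between $y_1(\eta(t))$ and $y_2(\eta(t))$. By continuous
dependence, on each interval of length $r$ the solution is close to one in
$\mK_2$, and such an interval meets at most two turns. So $g\le\vartheta$ on
it, except on a set of measure at most $2\gamma_0$, where $g\le|k|$. Variation
of constants gives $\sup|\Delta|\le\vartheta_1\sup|\Delta|$, and hence
$\Delta\equiv0$. The solution is then a relatively compact backward orbit of
\eqref{1.eq} close to $\mK$. A local attractor attracts uniformly the compact
subsets of its basin, so that this orbit lies in $\mK$. The claim is proved.

Suppose that $\mK_2$ is not Lyapunov stable. Then there are a small
$\delta_1>0$ and solutions whose initial data tend to $\mK_2$ and which first
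reach the distance $\delta_1$ from $\mK_2$ at times $t_j\to\infty$. They are
bounded in $C^2$ on $[0,t_j]$. A subsequence of their translates by $t_j$
converges to a backward orbit in $\mU$ which ends at distance $\delta_1$ from
$\mK_2$, and this contradicts the claim. So $\mK_2$ is stable. Finally, the
omega-limit set of a nearby solution is formed by complete orbits in $\mU$,
and hence it is contained in $\mK_2$.
\end{proof}
\begin{nota}
For $k>1$ and a constant delay, \eqref{4.net} is cooperative and irreducible.
Its generic solution converges (Chapter 5 of \cite{smit}), so that every local
attractor contains an equilibrium. Theorem~\ref{4.teor} shows that, once the
delay depends on the state, the signs of the couplings do not exclude any
hyperbolic attractor. Therefore a monotone theory for these networks needs
conditions involving the delay itself, such as the quasi-monotonicity
condition of \cite{emno}.
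\end{nota}

\end{document}
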